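\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{abstract}
We consider stochastic differential equations whose drift points inwards and whose diffusion coefficient vanishes like a power $r<1/2$ of the distance to the boundary. DeBlassie asked in 2004 whether pathwise uniqueness holds for such an equation in the unit ball. We show that it fails, in every dimension and from every starting point. On the half-line we compute the conditional law of the solution given the noise, by using the speed measure to turn a singular forward equation into a regular backward one. This gives a necessary and sufficient condition for pathwise uniqueness. For higher dimensions we prove that, in a Brownian filtration, the local time of every continuous semimartingale is singular with respect to Lebesgue measure. Further consequences concern path-dependent American options and level sets of solutions of degenerate elliptic equations.
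\end{abstract}

\title[Sticky diffusions are not strong solutions]{Sticky diffusions are not strong solutions, with applications to finance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This article is concerned with the equation
\begin{equation}\label{ball}
dX_t=(1-|X_t|^2)^r\,\gamma(|X_t|)\,dW_t-g(|X_t|)X_t\,dt
\end{equation}
in the closed unit ball of $\R^n$, where $\gamma,g\colon[0,1]\to(0,\infty)$ are continuous and $W$ is an $n$-dimensional Brownian motion. For $r=1/2$ and constant $\gamma$ and $g$, Swart \cite{Sw} proved pathwise uniqueness when the inward drift is strong enough. DeBlassie \cite{DB} lowered the threshold, allowed Lipschitz $\gamma$ and $g$, and treated $r>1/2$; see also \cite{LP}. For $0<r<1/2$ he proved uniqueness in law, and he observed that the sphere is then \emph{sticky}: the solution spends a positive amount of time on it. He left pathwise uniqueness in this range as an open problem \cite[Section 5, Question 3]{DB}. We show that it fails for all $r\in(0,1/2)$ and all $n\geq1$.

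The question already arises for non-negative solutions of
\begin{equation}\label{line}
dY_t=\beta(Y_t)\,dt+\sigma(Y_t)\,dW_t
\end{equation}
with $\beta(0)>0$ and $\sigma(y)=y^r$, a common model for short rates and variances \cite{CKLS}. When $r<1/2$ the Yamada--Watanabe condition is violated, but this alone does not decide the matter. For example, Bass, Burdzy and Chen \cite{BBC} showed that $dY=|Y|^r\,dW$ is pathwise unique among solutions that spend no time at the origin. The closest negative results concern sticky Brownian motion, whose diffusion coefficient jumps at the sticky point. It is not a strong solution by the work of Chitashvili \cite{Ch} and Warren \cite{W97,W99}; see also \cite{Ba,EP,HCA}. Related non-uniqueness results are known for a stochastic heat equation \cite{BMP} and for the rough CIR process \cite{Hu}.

To decide whether $Y$ is a function of $W$, we compute its conditional law given $W$. The forward equation for this law is awkward, since the law has an atom at the origin and a density that explodes next to it. Dareiotis and Ekstr\"om \cite{DE} dealt with exploding densities for two-dimensional systems with one autonomous non-negative component. Extending the classical symmetry of one-dimensional transition densities \cite[Section 4.11]{IM}, they divided the density by that of the speed measure, and so replaced the forward equation by a backward equation with a regular boundary condition. The pair $(Y,W)$ is a system of their type, but their theorem does not cover it, because the correlation is one and $\sigma$ is not $1/2$-H\"older continuous. We adapt their idea. Once the atom of the speed measure is included, the relative density is continuous up to the boundary, and the distribution function solves a backward equation with a Robin condition. This yields the explicit formula of Theorem~\ref{thm:formula} and the sharp criterion of Corollary~\ref{cor:criterion}.

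The formula shows that the noise does not determine the event that the process is on the boundary. For $n\geq2$ this does not settle \eqref{ball}, because the Brownian motion that drives $|X|$ carries less information than $W$. We therefore study the same event under a small perturbation of the noise. That method is due to Tsirelson \cite{Ts}, see also \cite{BEKSY}, and Warren \cite{W99} used it to show that the filtration of sticky Brownian motion is not Brownian. Theorem~\ref{thm:singular} extends his result from that process to all continuous semimartingales, with no Markov property and no condition on the coefficients. We are not aware of an earlier result of this generality, or of an earlier answer to DeBlassie's question. The answer is given in Corollary~\ref{cor:ball}.

We end this section with some conventions. Filtrations satisfy the usual conditions, solutions are defined for all $t\geq 0$, and $C$ denotes a positive constant. For a continuous semimartingale $Y$ we write $A^Y$ for its finite variation part and $L^z(Y)$ for its local time at $z$, taken right-continuous in $z$. If $Y\geq0$, we set
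\begin{equation}\label{ell}
\ell^Y_t:=\int_0^t\one_{\{Y_u=0\}}\,dY_u=\int_0^t\one_{\{Y_u=0\}}\,dA^Y_u=\tfrac12L^0_t(Y).
\end{equation}
We use It\^o's formula for $C^1$-functions with locally absolutely continuous derivative, which follows from the It\^o--Tanaka and occupation times formulas \cite[Chapter VI]{RY}. We also use the Yamada--Watanabe theorem: weak existence and pathwise uniqueness from a given point imply that the solution from that point is strong.

\section{Formulation of the main results}

We begin with equation \eqref{line}. Its solutions are always understood to be non-negative.

\begin{assumption}\label{as:line}
The functions $\beta,\sigma\in C([0,\infty))$ have the following properties.
\begin{itemize}
\item[(i)] $\beta$ is Lipschitz continuous and $\beta(0)>0$.
\item[(ii)] $\sigma(0)=0$, $\sigma$ is positive and locally Lipschitz on $(0,\infty)$, and $\sigma(y)\leq C(1+y)$.
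\end{itemize}
\end{assumption}

\begin{remark}\label{rem:existence}
Weak solutions of \eqref{line} exist from every $x\geq0$. Indeed, extend $\beta$ and $\sigma$ to $(-\infty,0)$ by their values at $0$. The coefficients are continuous and of linear growth, so Skorokhod's theorem gives a solution. It increases whenever it is negative, and hence it never becomes negative. The same argument gives weak solutions of \eqref{ball}, if outside the ball we take zero diffusion coefficient and drift $-g(1)x$.
\end{remark}

The relevant condition is
\begin{equation}\label{sticky}
\int_0^1\frac{dy}{\sigma^2(y)}<\infty .
\end{equation}
When it holds, we define
\[
s(y)=\exp\left(-\int_0^y\frac{2\beta(z)}{\sigma^2(z)}\,dz\right),\qquad
\mu(y)=\frac{2}{\sigma^2(y)s(y)},\qquad M(y)=\int_0^y\mu(z)\,dz .
\]
Thus $s$ is the scale density, and the speed measure is
\begin{equation}\label{speed}
m(dy)=\mu(y)\,dy+\beta(0)^{-1}\delta_0(dy).
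\end{equation}
Given a Brownian motion $B$ and $y\geq0$, we look for continuous adapted processes $\hat Y\geq0$ and $K$, with $K$ non-decreasing and $K_0=0$, such that
\begin{equation}\label{dual}
\left\{\begin{aligned}
&M(\hat Y_t)=M(y)+\int_0^t\one_{\{\hat Y_u>0\}}(\mu\sigma)(\hat Y_u)\,dB_u+K_t,\\
&\int_0^t\one_{\{\hat Y_u>0\}}\,dK_u=0,\qquad \int_0^t\one_{\{\hat Y_u=0\}}\,du=0 .
\end{aligned}\right.
\end{equation}
If $\sigma\in C^1((0,\infty))$, then $\hat Y$ is the diffusion with drift $\sigma\sigma'-\beta$ and diffusion coefficient $\sigma$, reflected instantaneously at $0$. By Lemma~\ref{lem:dual} below, \eqref{dual} has a unique strong solution $(\hat Y^y,K^y)$.

\begin{theorem}\label{thm:formula}
Suppose that Assumption~\ref{as:line} and \eqref{sticky} hold, and let $Y$ be any solution of \eqref{line} with $Y_0=x\geq0$. Fix $T>0$, and let $(\hat Y^y,K^y)$ be driven by $B_t=W_{T-t}-W_T$, $t\in[0,T]$. Then, for every $y\geq0$, almost surely
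\begin{equation}\label{formula}
\bP(Y_T\leq y\mid W)=e^{-\beta(0)K^y_T}\,\one_{\{\hat Y^y_T\geq x\}} .
\end{equation}
\end{theorem}

\begin{corollary}{\bf (A sharp criterion.)}\label{cor:criterion}
Under Assumption~\ref{as:line}, pathwise uniqueness holds for \eqref{line} if and only if $\int_0^1\sigma^{-2}(y)\,dy=\infty$. If the integral is finite, then for every starting point, every solution and every $T>0$, the variable $Y_T$ is not measurable with respect to $W$.
\end{corollary}

\begin{remark}
The formal choice $\sigma=\one_{(0,\infty)}$, $\beta=\beta(0)\one_{\{0\}}$ in \eqref{formula} gives Warren's formula \cite{W97} for sticky Brownian motion. Taking expectations in \eqref{formula} gives a duality of the kind studied by Siegmund \cite{Si}, in which scale and speed are exchanged.
\end{remark}

Our second theorem does not refer to an equation.

\begin{definition}\label{def:brownian}
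A filtration is called \emph{Brownian} if it is the usual augmentation of the filtration generated by a random element $\eta$, known at time $0$, and a finite or countable family $V=(V^k)$ of independent Brownian motions which is independent of $\eta$.
\end{definition}

\begin{theorem}\label{thm:singular}
Let $Y$ be a real-valued continuous semimartingale in a Brownian filtration. Then, almost surely, the measures $dL^0_t(Y)$ and $\one_{\{Y_t=0\}}\,dA^Y_t$ are singular with respect to Lebesgue measure. In particular, if $dA^Y_t=\alpha_t\,dt$, then
\begin{equation}\label{local}
\alpha=0\qquad dt\otimes d\bP\text{-almost everywhere on }\{Y=0\}.
\end{equation}
\end{theorem}

To apply it, let $h\in C^2(\R^n)$ be such that $E=\{h\geq0\}$ is compact, and consider $E$-valued solutions of
\begin{equation}\label{general}
dX_t=b(X_t)\,dt+\Sigma(X_t)\,dW_t .
\end{equation}
The generator is
\begin{equation}\label{generator}
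\cL=\tfrac12\operatorname{tr}(\Sigma\Sigma^\top\nabla^2)+b\cdot\nabla .
\end{equation}

\begin{assumption}\label{as:domain}
The coefficients $b$ and $\Sigma$ are bounded and Borel measurable on $E$, and the following hold for some $y_0>0$.
\begin{itemize}
\item[(i)] $\cL h>0$ on $\{h=0\}$.
\item[(ii)] $|\Sigma^\top\nabla h|\geq\omega(h)$ on $\{0<h\leq y_0\}$, where $\omega$ is a positive continuous function on $(0,y_0]$ with $\int_0^{y_0}\omega^{-2}(y)\,dy<\infty$.
\item[(iii)] $\Sigma\Sigma^\top$ is uniformly positive definite on $\{h\geq y_0/2\}$.
\end{itemize}
\end{assumption}

\begin{corollary}{\bf (DeBlassie's problem.)}\label{cor:ball}
Under Assumption~\ref{as:domain}, equation \eqref{general} has no $E$-valued solution in any Brownian filtration. In particular, for all $r\in(0,1/2)$, $n\geq1$ and positive continuous $\gamma$ and $g$, and from every point of the closed ball, equation \eqref{ball} has no strong solution and pathwise uniqueness fails.
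\end{corollary}

No rotational invariance is assumed in the first statement, and the filtration may contain any countable number of Brownian motions besides $W$. The coefficients may be discontinuous at the boundary, so the statement also applies to uniformly elliptic diffusions with a sticky Wentzell boundary condition.

We record two other consequences of \eqref{local}.

\begin{corollary}{\bf (Early exercise premium.)}\label{cor:american}
Let $(\mathscr F_t)$ be a Brownian filtration with $\mathscr F_0$ trivial. Let $G\geq0$ be a continuous semimartingale on $[0,T]$ with $dA^G_t=\alpha_t\,dt$ and $\E\sup_{t\leq T}G_t<\infty$, and let $\mathcal V$ be its Snell envelope. Then
\[
\mathcal V_t=\E\left[G_T-\int_t^T\one_{\{\mathcal V_u=G_u\}}\,\alpha_u\,du\,\Big|\,\mathscr F_t\right],\qquad t\in[0,T].
\]
\end{corollary}

In \cite[Proposition 4.2]{EK} the corresponding identity contains an undetermined factor with values in $[0,1]$. Jacka \cite{Ja} showed that such a correction cannot be dropped for general semimartingale payoffs. The corollary says that the factor is one for every It\^o payoff in a Brownian filtration.

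\begin{corollary}{\bf (Level sets.)}\label{cor:pde}
Let $\cL$ be given by \eqref{generator}, where $b$ and $\Sigma$ are smooth on $\R^n$ and bounded together with all their derivatives. If $u,f\in L_1(\R^n)+L_\infty(\R^n)$ and $\cL u=f$ in the sense of distributions, then $f=0$ almost everywhere on $\{u=0\}$.
\end{corollary}

For the Laplacian this follows from estimates for singular integrals, see \cite{APR}. Here neither ellipticity nor H\"ormander's condition is required.

\begin{example}{\bf (The CKLS model)}
Let a short rate or an instantaneous variance be a non-negative solution of
\[
dY_t=(a-\kappa Y_t)\,dt+\xi Y_t^r\,dW_t ,
\]
where $a,\xi>0$, $\kappa\in\R$ and $0<r\leq1$. By Corollary~\ref{cor:criterion}, pathwise uniqueness holds exactly when $r\geq1/2$. For $r<1/2$, the backward process satisfies
\[
d\hat Y_t=\big(r\xi^2\hat Y_t^{2r-1}-a+\kappa\hat Y_t\big)\,dt+\xi\hat Y_t^r\,dB_t
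\]
away from the origin. If $Y_0=0$, then
\[
\bP(Y_T=0\mid W)=e^{-aK^0_T}\in(0,1)\qquad\text{almost surely}.
\]
Consequently, no numerical scheme that is computed from $W$ alone converges to $Y_T$ in probability.
\end{example}

\section{Proofs of Theorem~\ref{thm:formula} and Corollary~\ref{cor:criterion}}

The first lemma is a localized form of an argument of Le Gall \cite{LG}.

\begin{lemma}\label{lem:legall}
Let $\varsigma$ be a Borel function that is locally Lipschitz on an open interval $J$. Let $U$ and $\tilde U$ be continuous semimartingales with martingale parts $\int\varsigma(U)\,dB$ and $\int\varsigma(\tilde U)\,dB$. Then $dL^0(U-\tilde U)$ is carried by $\{U=\tilde U\notin J\}$.
\end{lemma}

\begin{proof}
The measure is carried by $\{U=\tilde U\}$. The set $\{U=\tilde U\in J\}$ is covered by intervals $[t_1,t_2]$ with rational endpoints on which both paths stay in a compact subset of $J$. On such an interval the occupation times formula gives, with $L^z=L^z(U-\tilde U)$,
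\[
\int_0^\infty\frac{L^z_{t_2}-L^z_{t_1}}{z^2}\,dz
=\int_{t_1}^{t_2}\one_{\{U_t>\tilde U_t\}}\frac{(\varsigma(U_t)-\varsigma(\tilde U_t))^2}{(U_t-\tilde U_t)^2}\,dt<\infty .
\]
Right-continuity in $z$ implies $L^0_{t_2}=L^0_{t_1}$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:formula}, we suppose that Assumption~\ref{as:line} and \eqref{sticky} hold. Put $J=(0,M(\infty))$, $\varsigma=(\mu\sigma)\circ M^{-1}$ on $J$, and $\varsigma(0)=0$. Since $\mu\sigma=2/(\sigma s)$, the function $\varsigma$ is positive and locally Lipschitz on $J$, and $\varsigma^{-2}$ is bounded near the left endpoint of $J$. In terms of $U=M(\hat Y)$, the first line of \eqref{dual} reads
\[
dU_t=\varsigma(U_t)\,dB_t+dK_t .
\]

\begin{lemma}\label{lem:dual}
For each $y\geq0$, equation \eqref{dual} has a pathwise unique strong solution. Moreover:
\begin{itemize}
\item[(i)] if $y\leq z$, then $\hat Y^y\leq\hat Y^z$, $K^y\geq K^z$, and
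\[
\E\big[M(\hat Y^z_t)-M(\hat Y^y_t)+K^y_t-K^z_t\big]\leq M(z)-M(y);
\]
\item[(ii)] for $t>0$, the law of $\hat Y^y_t$ is equivalent to Lebesgue measure on $[0,\infty)$, and $K^0_t>0$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be a reflected Brownian motion started at $M(y)$. Let $\zeta\leq\infty$ be its hitting time of $M(\infty)$, and set
\[
\Gamma_t=\int_0^t\one_{\{R_u>0\}}\varsigma^{-2}(R_u)\,du,\qquad t<\zeta .
\]
This clock is continuous and strictly increasing. We claim that it tends to infinity as $t\uparrow\zeta$. If $M(\infty)=\infty$, this follows from the recurrence of $R$. Otherwise, by Feller's test for explosions, it suffices to check that
\begin{equation}\label{feller}
\int_{M(1)}^{M(\infty)}\frac{2(M(\infty)-u)}{\varsigma^{2}(u)}\,du=\int_1^\infty s(w)\int_w^\infty\mu(z)\,dz\,dw=\infty .
\end{equation}
For $w\geq1$ we have $|\beta|+\sigma\leq Cw$ on $[w,2w]$. Set $\Phi(z)=\int_w^z2\sigma^{-2}$, so that $\Phi(2w)\geq2/(C^2w)$. Then
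\[
s(w)\int_w^{2w}\mu(z)\,dz\geq\int_w^{2w}\Phi'(z)e^{-Cw\Phi(z)}\,dz\geq\frac{1-e^{-2/C}}{Cw},
\]
which proves \eqref{feller}.

The process $U=R\circ\Gamma^{-1}$ spends no time at $0$, and its martingale part $N$ has quadratic variation $\int\varsigma^2(U)\,dt$. It therefore gives a weak solution, driven by $B=\int\one_{\{U>0\}}\varsigma^{-1}(U)\,dN$. Conversely, let $U$ be any solution, with martingale part $N$. The Dambis--Dubins--Schwarz theorem and Skorokhod's reflection lemma give $U=R\circ\langle N\rangle$ for a reflected Brownian motion $R$. Since $U$ spends no time at $0$, we have $\Gamma_{\langle N\rangle_t}=t$. Hence the law of $U$ is unique.

Now let $(U,K)$ and $(\tilde U,\tilde K)$ be solutions with the same $B$ and the same starting point. By Tanaka's formula,
\[
d(U\vee\tilde U)=\varsigma(U\vee\tilde U)\,dB+\one_{\{U\leq\tilde U\}}\,d\tilde K+\tfrac12\,dL^0(U-\tilde U).
\]
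By Lemma~\ref{lem:legall}, the last two terms form a non-negative measure carried by $\{U\vee\tilde U=0\}$. Thus $U\vee\tilde U$ is a solution too. It has the same law as $U$ and $\tilde U$, so the three processes coincide. This proves pathwise uniqueness, and hence strong existence.

For (i), the process that follows $\hat Y^z$ until it meets $\hat Y^y$, and follows $\hat Y^y$ afterwards, is a solution started at $z$. It therefore equals $\hat Y^z$. Before the meeting time $K^z=0$, and after it $dK^z=dK^y$. This gives the two inequalities. The process inside the expectation is then a non-negative local martingale, which gives the bound.

For (ii), $U$ is a regular diffusion on natural scale with speed measure $2\varsigma^{-2}(u)\,du$. It has a positive transition density with respect to this measure \cite[Section 4.11]{IM}. Finally, $K^0_t$ is the reflection term of a reflected Brownian motion started at $0$, evaluated at the positive time $\Gamma^{-1}_t$, so it is positive.
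\end{proof}

We turn to the passage from the forward to the backward equation. An additional drift $c\sigma$ with $c\in\R$ is included, since it will be used to test against functionals of $W$. Our test functions are
\begin{equation}\label{test}
f(y)=-\int_y^\infty s(z)\theta(z)\,dz,\qquad\theta\in C^1_c([0,\infty)).
\end{equation}
By \eqref{sticky}, $f'$ is absolutely continuous on $[0,\infty)$. The drift term in It\^o's formula for $f$ is the bounded function $\cL_cf$ given by
\[
\cL_cf=\tfrac12\sigma^2f''+(\beta+c\sigma)f'=\frac{\theta'}{\mu}+c\sigma s\theta\quad\text{on }(0,\infty),
\]
and by $\cL_cf(0)=\beta(0)\theta(0)$. For bounded Borel $F$ we set
\[
Q^c_tF(y)=\E\big[D_tF(\hat Y^y_t)\big],\qquad D_t=\exp\big(-cB_t-\tfrac12c^2t-\beta(0)K^y_t\big).
\]

\begin{proposition}\label{prop:duality}
Let $(\nu_t)_{t\geq0}$ be a weakly continuous family of probability measures on $[0,\infty)$ such that
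\begin{equation}\label{forward}
\nu_t(f)=\nu_0(f)+\int_0^t\nu_u(\cL_cf)\,du
\end{equation}
for all $f$ of the form \eqref{test}. Then $F_t(y):=\nu_t([0,y])$ satisfies $F_t=Q^c_tF_0$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$, and put $\nu=\lambda\int_0^\infty e^{-\lambda t}\nu_t\,dt$ and $F(y)=\nu([0,y])$. By \eqref{forward}, $\nu(\cL_cf)=\lambda(\nu(f)-\nu_0(f))$. By Fubini's theorem this reads
\begin{equation}\label{resolvent}
\int_{(0,\infty)}\Big(\frac{\theta'}{\mu}+c\sigma s\theta\Big)\,d\nu+\beta(0)F(0)\theta(0)=-\lambda\int_0^\infty s\theta\,(F-F_0)\,dy .
\end{equation}
Define
\[
q(y)=\beta(0)F(0)+c\int_{(0,y]}\sigma s\,d\nu+\lambda\int_0^ys\,(F-F_0)\,dz .
\]
An integration by parts turns \eqref{resolvent} into
\[
\int_{(0,\infty)}\frac{\theta'}{\mu}\,d\nu=\int_0^\infty\theta'q\,dy .
\]
Since $\theta'$ is an arbitrary element of $C_c([0,\infty))$, we get $d\nu=q\mu\,dy$ on $(0,\infty)$. Also $\nu(\{0\})=q(0)/\beta(0)$. In other words, $q$ is the density of $\nu$ with respect to the speed measure \eqref{speed} on all of $[0,\infty)$. It follows that $q$ is locally absolutely continuous on $[0,\infty)$, with
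\[
q'/s=c\sigma\mu q+\lambda(F-F_0)\qquad\text{almost everywhere}.
\]

Let $v=F\circ M^{-1}$. The map $M^{-1}$ is increasing and locally Lipschitz on $[0,M(\infty))$, so $v'=q\circ M^{-1}$ is locally absolutely continuous there. Since $\frac12\mu\sigma^2=1/s$, we obtain the backward equation
\[
\left\{\begin{array}{ll}
\frac12\varsigma^2v''-c\varsigma v'=\lambda(v-F_0\circ M^{-1})&\text{almost everywhere on }J,\\[2pt]
v'(0)=\beta(0)v(0).
\end{array}\right.
\]
The process $U=M(\hat Y^y)$ spends no time in Lebesgue null sets. Hence It\^o's formula shows that
\[
e^{-\lambda t}D_t\,v(U_t)+\lambda\int_0^te^{-\lambda u}D_uF_0(\hat Y^y_u)\,du
\]
is a local martingale; the terms in $dK^y$ cancel by the boundary condition. It is bounded by $2\sup_{u\leq t}e^{-cB_u}$, so it is a martingale. Taking expectations and letting $t\to\infty$, we find
\[
\lambda\int_0^\infty e^{-\lambda t}F_t(y)\,dt=F(y)=\lambda\int_0^\infty e^{-\lambda t}Q^c_tF_0(y)\,dt .
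\]
As $\lambda$ is arbitrary, for each $y$ we have $F_t(y)=Q^c_tF_0(y)$ for almost every $t$.

It remains to remove the exceptional times. The function $F_0$ has at most countably many jumps, so by Lemma~\ref{lem:dual}(ii), $Q^c_tF_0(y)$ is continuous in $t>0$. Fix $t>0$ and $y<z$, and choose $t_k\to t$ outside the exceptional sets of $y$ and $z$. Weak continuity gives
\[
Q^c_tF_0(y)=\lim_kF_{t_k}(y)\leq F_t(y)\leq\nu_t([0,z))\leq\lim_kF_{t_k}(z)=Q^c_tF_0(z).
\]
As $z\downarrow y$, the right-hand side tends to $Q^c_tF_0(y)$, by Lemma~\ref{lem:dual}(i) and the right-continuity of $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $0=t_0<\dots<t_k=T$ and $c_1,\dots,c_k\in\R$. Set $\Delta_j=t_j-t_{j-1}$ and
\[
\mathcal E_j=\prod_{i\leq j}\exp\big(c_i(W_{t_i}-W_{t_{i-1}})-\tfrac12c_i^2\Delta_i\big),\qquad
F^{(j)}(y)=\E\big[\mathcal E_j\one_{\{Y_{t_j}\leq y\}}\big].
\]
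For fixed $j\geq 1$, define probability measures $\nu_t$, $t\geq0$, by
\[
\nu_t(f)=\E\Big[\mathcal E_{j-1}\exp\big(c_j(W_{t_{j-1}+t}-W_{t_{j-1}})-\tfrac12c_j^2t\big)f(Y_{t_{j-1}+t})\Big].
\]
They are weakly continuous, and by It\^o's formula they satisfy \eqref{forward} with $c=c_j$. Proposition~\ref{prop:duality} gives $F^{(j)}=Q^{c_j}_{\Delta_j}F^{(j-1)}$, and therefore
\[
F^{(k)}=Q^{c_k}_{\Delta_k}\cdots Q^{c_1}_{\Delta_1}\one_{[x,\infty)} .
\]
By uniqueness for \eqref{dual}, conditionally on the past of $B$ at time $t$, the triple $(\hat Y^y_{t+\cdot},K^y_{t+\cdot}-K^y_t,B_{t+\cdot}-B_t)$ has the law of $(\hat Y^z,K^z,B)$ with $z=\hat Y^y_t$. Moreover,
\[
-(B_{T-t_{j-1}}-B_{T-t_j})=W_{t_j}-W_{t_{j-1}} .
\]
Successive conditioning thus yields
\[
\E\big[\mathcal E_k\one_{\{Y_T\leq y\}}\big]=F^{(k)}(y)=\E\Big[\mathcal E_k\,e^{-\beta(0)K^y_T}\one_{\{\hat Y^y_T\geq x\}}\Big].
\]
The variables $\mathcal E_k$ span a dense subspace of the square integrable functionals of $(W_t)_{t\leq T}$. The right-hand side of \eqref{formula} is such a functional, because the solution of \eqref{dual} is strong. This proves \eqref{formula} with conditioning on $(W_t)_{t\leq T}$. The later increments of $W$ are independent of $(Y_t,W_t)_{t\leq T}$, so they do not change the conditional probability.
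\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Suppose first that \eqref{sticky} holds. By \eqref{formula} with $y=0$ and Lemma~\ref{lem:dual}(ii), $\bP(Y_T=0\mid W)$ lies in $(0,1)$ with positive probability. So $Y_T$ is not measurable with respect to $W$. By Remark~\ref{rem:existence} and the Yamada--Watanabe theorem, pathwise uniqueness fails.

Suppose next that $\int_0^1\sigma^{-2}=\infty$, and let $Y$ and $\tilde Y$ be solutions with the same noise and initial value. The process $Z=Y\vee\tilde Y$ satisfies
\[
dZ=\beta(Z)\,dt+\sigma(Z)\,dW+\tfrac12\,dL^0(Y-\tilde Y).
\]
By Lemma~\ref{lem:legall} the last term is carried by $\{Z=0\}$. Since $\beta(0)>0$, \eqref{ell} gives $L^0(Y-\tilde Y)\leq L^0(Z)$. On the other hand, $\int_0^\infty\sigma^{-2}(z)L^z_t(Z)\,dz\leq t$, so right-continuity in $z$ forces $L^0(Z)=0$. Tanaka's formula now gives
\[
\E(Y_t-\tilde Y_t)^+\leq C\int_0^t\E(Y_u-\tilde Y_u)^+\,du .
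\]
By Gronwall's lemma $Y\leq\tilde Y$, and by symmetry $Y=\tilde Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:singular}}

Fix $T>0$. Time integrals in this section are over $[0,T]$ unless other limits are shown. Call a continuous semimartingale $Y$ \emph{admissible} if it is non-negative and bounded, and $\E[\langle Y\rangle_T+\int|dA^Y|]<\infty$. For such $Y$ and $\eps>0$, set
\[
I_\eps(Y)=\frac1{2\eps}\,\E\int e^{-Y/\eps}\,d\langle Y\rangle .
\]
It\^o's formula for the function $\eps(1-e^{-y/\eps})$, which takes values in $[0,\eps]$, gives
\begin{equation}\label{I}
\Big|I_\eps(Y)-\E\int e^{-Y/\eps}\,dA^Y\Big|\leq\eps .
\end{equation}
In particular, $I_\eps(Y)\to\E\,\ell^Y_T$ as $\eps\downarrow0$.

In the next two propositions, $Y$ and $\tilde Y$ are admissible in a common filtration and satisfy, for some $\rho\in[0,1)$,
\begin{equation}\label{correlation}
d\langle Y\rangle=a\,dt,\qquad d\langle\tilde Y\rangle=\tilde a\,dt,\qquad d\langle Y,\tilde Y\rangle\leq\rho\sqrt{a\tilde a}\,dt .
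\end{equation}
Put $S=Y+\tilde Y$ and $Z=Y\wedge\tilde Y$. By Tanaka's formula, $Z$ is admissible,
\begin{equation}\label{min}
dA^Z=\one_{\{Y\leq\tilde Y\}}\,dA^Y+\one_{\{Y>\tilde Y\}}\,dA^{\tilde Y}-\tfrac12\,dL^0(Y-\tilde Y),
\end{equation}
and $d\langle Z\rangle=a^Z\,dt$ with $a^Z=a\one_{\{Y\leq\tilde Y\}}+\tilde a\one_{\{Y>\tilde Y\}}$.

The first proposition says that the minimum receives no upward push while both processes vanish. It is a version of the main lemma in Tsirelson's argument \cite{Ts,BEKSY}, and we prove it in the form needed here.

\begin{proposition}\label{prop:corner}
Under \eqref{correlation}, we have $\E\int\one_{\{S=0\}}\,dA^Z\leq0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{energy}
\E\int\frac{a^Z}{S}\,dt<\infty,
\end{equation}
with the convention $0/0=0$. The function $H(y,\tilde y)=y\tilde y/(y+\tilde y)$ is smooth and positive on $(0,\infty)^2$. Its first derivatives lie in $[0,1]$, and its Hessian is
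\[
-\frac{2}{(y+\tilde y)^3}\begin{pmatrix}\tilde y^2&-y\tilde y\\-y\tilde y&y^2\end{pmatrix}.
\]
Apply It\^o's formula to $H(Y+\delta,\tilde Y+\delta)$ with $\delta\in(0,1)$. Using \eqref{correlation} and $2y\tilde y\sqrt{a\tilde a}\leq\tilde y^2a+y^2\tilde a$, we get
\begin{multline*}
(1-\rho)\,\E\int\frac{(\tilde Y+\delta)^2a+(Y+\delta)^2\tilde a}{(S+2\delta)^3}\,dt\\
\leq\E\Big[Y_0+1+\int|dA^Y|+\int|dA^{\tilde Y}|\Big].
\end{multline*}
The larger of $Y+\delta$ and $\tilde Y+\delta$ is at least $(S+2\delta)/2$. Hence the integrand on the left is at least $a^Z/(4(S+2\delta))$, and \eqref{energy} follows by monotone convergence.

Next, consider the process $Ze^{-S/\eps}$, which takes values in $[0,\eps]$. Its differential is
\[
e^{-S/\eps}\Big(dZ-\frac Z\eps\,dS+\frac{Z}{2\eps^2}\,d\langle S\rangle-\frac1\eps\,d\langle Z,S\rangle\Big).
\]
We take expectations and drop the non-negative third term. This gives
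\[
\E\int e^{-S/\eps}\,dA^Z\leq\eps+\E\int\frac S\eps e^{-S/\eps}\,|dA^S|+\frac1\eps\,\E\int e^{-S/\eps}\,|d\langle Z,S\rangle| .
\]
By the Kunita--Watanabe inequality, the last term is at most
\[
\big(2I_\eps(S)\big)^{1/2}\left(\E\int\frac S\eps e^{-S/\eps}\,\frac{a^Z}{S}\,dt\right)^{1/2}.
\]
Now let $\eps\downarrow0$. The quantity $I_\eps(S)$ stays bounded by \eqref{I}. The factor $(S/\eps)e^{-S/\eps}$ is bounded and tends to zero pointwise. By \eqref{energy} and dominated convergence, all three terms on the right tend to zero. The left-hand side tends to $\E\int\one_{\{S=0\}}\,dA^Z$.
\end{proof}

\begin{proposition}\label{prop:estimate}
Under \eqref{correlation}, for every $\eps>0$,
\begin{multline*}
\frac1{2\eps}\,\E\int e^{-Y/\eps}(a\wedge\tilde a)\,dt\\
\leq\eps+\E\int\one_{\{\tilde Y>0\}}e^{-Y/\eps}\,|dA^Y|+\E\int\one_{\{Y>0\}}e^{-\tilde Y/\eps}\,|dA^{\tilde Y}| .
\end{multline*}
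\end{proposition}

\begin{proof}
Since $Z\leq Y$ and $a^Z\geq a\wedge\tilde a$, the left-hand side is at most $I_\eps(Z)$. By \eqref{I} and Proposition~\ref{prop:corner},
\[
I_\eps(Z)\leq\eps+\E\int\one_{\{S>0\}}e^{-Z/\eps}\,dA^Z .
\]
Insert \eqref{min} and drop the local time term. On $\{S>0,\,Y\leq\tilde Y\}$ we have $Z=Y$ and $\tilde Y>0$. On $\{Y>\tilde Y\}$ we have $Z=\tilde Y$ and $Y>0$. This gives the claim.
\end{proof}

The estimate in Proposition~\ref{prop:estimate} does not contain $\rho$, so we may let $\rho\uparrow1$ in it. Let $\eta$ and $V$ be as in Definition~\ref{def:brownian}. Enlarge the probability space by an independent copy $V^\perp$ of $V$, and set
\[
V^\rho=\rho V+\sqrt{1-\rho^2}\,V^\perp,\qquad\rho\in[0,1).
\]
The triples $(\eta,V,V^\rho)$ and $(\eta,V^\rho,V)$ have the same law. For a random variable $\xi=\Psi(\eta,V)$, write $\xi^\rho=\Psi(\eta,V^\rho)$. The following fact is standard.

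\begin{lemma}\label{lem:stable}
If $\xi=\Psi(\eta,V)$ is integrable, then $\E|\xi^\rho-\xi|\to0$ as $\rho\uparrow1$.
\end{lemma}

\begin{proof}
The claim is clear when $\xi$ is the product of a bounded measurable function of $\eta$ and a bounded continuous function of finitely many of the variables $V^k_t$. Such products span a dense subspace of $L_1$, and $\xi\mapsto\xi^\rho$ is a linear isometry.
\end{proof}

\begin{proposition}\label{prop:ac}
Let $Y\geq0$ be a continuous semimartingale in a Brownian filtration, with $Y_0=0$. If $\ell^Y$ is absolutely continuous, then $\ell^Y=0$.
\end{proposition}

\begin{proof}
After stopping, we may assume that $Y$ is admissible. By the martingale representation theorem, its martingale part is $\sum_k\int\psi^k\,dV^k$ with $\psi^k$ predictable. Put $a=\sum_k(\psi^k)^2$.

Let $\tilde Y=Y^\rho$. Both $V$ and $V^\rho$ are families of independent Brownian motions in the filtration of $(\eta,V,V^\perp)$. Hence $Y$ and $\tilde Y$ are admissible in that filtration, with $A^{\tilde Y}=(A^Y)^\rho$, $\tilde a=a^\rho$ and
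\[
d\langle Y,\tilde Y\rangle=\rho\sum_k\psi^k(\psi^k)^\rho\,dt\leq\rho\sqrt{a\tilde a}\,dt .
\]
So Proposition~\ref{prop:estimate} applies. Its last two terms are equal, since $V$ and $V^\rho$ can be exchanged. Write $d\ell^Y=\dot\ell\,dt$, where $\dot\ell\geq0$ is jointly measurable and vanishes on $\{Y>0\}$. On $\{Y=0\}$ we have $|dA^Y|=\dot\ell\,dt$. Therefore
\begin{multline}\label{main}
\frac1{2\eps}\,\E\int e^{-Y/\eps}(a\wedge a^\rho)\,dt\\
\leq\eps+2\,\E\int\one_{\{Y^\rho>0\}}\dot\ell\,dt+2\,\E\int\one_{\{Y>0\}}e^{-Y/\eps}\,|dA^Y| .
\end{multline}

Let $\rho\uparrow1$ with $\eps$ fixed. By Lemma~\ref{lem:stable}, for almost every $t$ we have $a^\rho_t\to a_t$ and $\one_{\{Y^\rho_t>0\}}\to\one_{\{Y_t>0\}}$ in probability. Since $a$ and $\dot\ell$ are $dt\otimes d\bP$-integrable, the left-hand side of \eqref{main} tends to $I_\eps(Y)$, and the middle term on the right tends to zero. Thus
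\[
I_\eps(Y)\leq\eps+2\,\E\int\one_{\{Y>0\}}e^{-Y/\eps}\,|dA^Y| .
\]
Letting $\eps\downarrow0$ gives $\E\,\ell^Y_T=0$, and $T$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Assume first that $Y\geq0$, and write $\ell=\ell^Y$. We remove the singular part of $\ell$ by deleting some excursions of $Y$. Define a predictable process $\chi$ by $\chi_0=0$ and
\[
\chi_t=\one\Big\{\liminf_{j\to\infty}j\big(\ell_t-\ell_{(t-1/j)^+}\big)<\infty\Big\},\qquad t>0 .
\]
A continuous non-decreasing function has a finite derivative Lebesgue-almost everywhere, and an infinite derivative almost everywhere with respect to its singular part. Hence $\chi\,d\ell$ is the absolutely continuous part of $d\ell$.

Let $\pi_t=\sup\{u<t:Y_u=0\}$, with $\sup\emptyset=0$. The balayage formula \cite[Theorem VI.4.2]{RY}, which holds for every bounded predictable $\chi$, states that
\[
\bar Y_t:=\chi_{\pi_t}Y_t=\chi_0Y_0+\int_0^t\chi_{\pi_u}\,dY_u .
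\]
Thus $\bar Y$ is a non-negative continuous semimartingale with $\bar Y_0=0$. As $\chi$ takes only the values $0$ and $1$,
\[
\ell^{\bar Y}_t=\int_0^t\chi_{\pi_u}\one_{\{Y_u=0\}}\,dY_u=\int_0^t\chi_{\pi_u}\,d\ell_u=\int_0^t\chi_u\,d\ell_u .
\]
The last equality holds because $\ell$ is continuous and $\pi_u=u$ at all but countably many zeros of $Y$. Proposition~\ref{prop:ac}, applied to $\bar Y$, shows that $\chi\,d\ell=0$. So $d\ell$ is singular.

For real-valued $Y$, Tanaka's formula gives
\[
d\ell^{Y^+}=\tfrac12\,dL^0(Y),\qquad d\ell^{Y^-}=\tfrac12\,dL^0(Y)-\one_{\{Y=0\}}\,dA^Y .
\]
Both measures are singular by the first part, and the theorem follows.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:ball}, \ref{cor:american} and \ref{cor:pde}}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Suppose that $X$ is an $E$-valued solution of \eqref{general} in a Brownian filtration, and let $Y=h(X)$. The drift of $Y$ is $\cL h(X)$, which is positive on $\{Y=0\}$. By \eqref{local}, $Y$ spends no time at $0$.

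Choose $C>0$ with $\cL h\leq C$ on $E$, and define
\[
\phi(y)=\int_0^y\exp\left(4C\int_z^{y_0}\frac{dw}{\omega^2(w)}\right)dz,\qquad y\in[0,y_0].
\]
Then $\phi'$ is absolutely continuous on $[0,y_0]$, $\phi'\geq1$, and $\phi''=-4C\omega^{-2}\phi'$. On $\{0<Y\leq y_0\}$ the drift of $\phi(Y)$ is
\[
\phi'(Y)\cL h(X)+\tfrac12\phi''(Y)|\Sigma^\top\nabla h|^2(X)\leq-C\phi'(Y)\leq-C .
\]
Let $\tau=\inf\{t:Y_t\leq y_0/2\}$ and $\tau'=\inf\{t\geq\tau:Y_t=y_0\}$. By (iii) of Assumption~\ref{as:domain}, for large $k$ the function $\cL e^{kx_1}$ is bounded below by a positive constant on $\{h\geq y_0/2\}$. Since $E$ is bounded, it follows that $\E\tau<\infty$. As $Y$ spends no time at $0$, we obtain for every $t>0$
\[
\E\,\phi(Y_{\tau'\wedge(\tau+t)})+C\,\E\big[(\tau'-\tau)\wedge t\big]\leq\phi(y_0/2).
\]
Letting $t\to\infty$ shows first that $\tau'<\infty$ almost surely, and then that $\phi(y_0)\leq\phi(y_0/2)$. This is a contradiction, so no such solution exists.

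For \eqref{ball}, take $h(x)=1-|x|^2$ and $y_0=1/2$. Then $\cL h=2g(1)>0$ on the sphere. On $\{0<h\leq1/2\}$ we have
\[
|\Sigma^\top\nabla h|=2|x|\gamma(|x|)h^r\geq(\min\gamma)\,h^r,
\]
and $y^{-2r}$ is integrable at $0$ because $r<1/2$. Condition (iii) is immediate. Hence there is no strong solution. Weak solutions exist by Remark~\ref{rem:existence}, so pathwise uniqueness fails by the Yamada--Watanabe theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:american}]
By \cite[Theorem D.13]{KS}, $\mathcal V=N-\Lambda$, where $N$ is a uniformly integrable martingale and $\Lambda$ is a continuous non-decreasing process with $\Lambda_0=0$ that increases only on $\{\mathcal V=G\}$. In a Brownian filtration $N$ is continuous. For $Y=\mathcal V-G\geq0$, \eqref{ell} gives
\[
0\leq d\ell^Y=-d\Lambda-\one_{\{\mathcal V=G\}}\alpha\,dt\leq|\alpha|\,dt .
\]
Thus $\ell^Y$ is absolutely continuous, and it vanishes by Theorem~\ref{thm:singular}. So $d\Lambda=-\one_{\{\mathcal V=G\}}\alpha\,dt$. The claim follows from $\mathcal V_t=\E[G_T+\Lambda_T-\Lambda_t\mid\mathscr F_t]$.
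\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pde}]
Fix Borel versions of $u$ and $f$, and let $P_t$ be the transition semigroup of \eqref{general} on $\R^n$. We first express the forward density through a backward equation, as in \cite[Section 3]{DE}. The formal adjoint of $\cL$ is $\cL^*=\hat\cL+c$, where $\hat\cL$ generates a diffusion $\hat X$ with the same $\Sigma$, and where the drift of $\hat X$ and the function $c$ are bounded with all their derivatives. Let $p_0$ be a probability density in the Schwartz class, and set
\[
p(t,x)=\E\left[p_0(\hat X^x_t)\exp\left(\int_0^tc(\hat X^x_w)\,dw\right)\right].
\]
By the usual moment bounds for the flow and its derivatives, $p$ solves $\partial_tp=\cL^*p$ in the Schwartz class, and $P_t$ preserves that class. For $\varphi\in C_c^\infty(\R^n)$, integration by parts shows that $\int p(w,\cdot)P_{t-w}\varphi\,dx$ is constant in $w\in[0,t]$. Hence $p(t,\cdot)$ is the density of $X_t$ when $X_0$ has density $p_0$.

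Both sides of $\cL u=f$ are tempered distributions, so we may test against $p(w,\cdot)$. Integrating over $w\in[0,t]$, we get
\[
\int_{\R^n}p_0\Big(P_tu-u-\int_0^tP_wf\,dw\Big)\,dx=0 .
\]
Since $p_0$ is arbitrary, the expression in parentheses vanishes almost everywhere, for each $t$.

Now let $p_0$ be a Gaussian density, so that $p>0$. The solution $X$ is strong, and its marginals have densities. By the Markov property, $u(X_t)-\int_0^tf(X_w)\,dw$ is therefore a martingale in the Brownian filtration generated by $X_0$ and $W$. Let $N$ be a continuous version of it, and set $Y_t=N_t+\int_0^tf(X_w)\,dw$. Then $Y_t=u(X_t)$ almost surely for each $t$. By \eqref{local} and Fubini's theorem,
\[
\int_0^1\int_{\{u=0\}}|f(x)|\,p(t,x)\,dx\,dt=\E\int_0^1\one_{\{Y_t=0\}}|f(X_t)|\,dt=0 .
\]
As $p>0$, the claim follows.
\end{proof}

\end{document}
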